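\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\HHH}{{\boldsymbol H}}
\newcommand{\III}{{\boldsymbol I}}
\newcommand{\nnu}{{\boldsymbol\nu}}
\newcommand{\zzeta}{{\boldsymbol\zeta}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\PPPP}{{\mathfrak P}}
\newcommand{\pppp}{{\mathfrak p}}
\newcommand{\dd}{{\textup d}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\uR}{\overline{\mathsf R}}
\newcommand{\lR}{\underline{\mathsf R}}

\theoremstyle{plain}
\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
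\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of large deviations and Gallavotti--Cohen symmetry for dissipative PDE's with rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Jak\v si\'c, Nersesyan, Pillet, and Shirikyan on dissipative systems driven by rough unbounded kicks: exponential mixing, the uniform level-3 large deviation principle (LDP) in the $\tau_p$-topology, the LDP for unbounded observables, and the Gallavotti--Cohen relation. The LDP follows from one estimate on the frequency of visits to a decreasing sequence of sets, combined with the repetition of a single block of trajectory. No spectral theory, stopping times, or previously known large deviation theorems are needed. We also treat the Burgers equation, including the strict positivity of its entropy production.
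\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
\label{s0}
Consider the Markov chain
\begin{equation}\label{chain}
u_k=S(u_{k-1})+\eta_k,\quad k\ge1,
\end{equation}
in a separable Hilbert space~$H$, where $S$ is a compact dissipative map and the kicks~$\eta_k$ are independent with a common law~$\ell$. The noise is called rough when translations by the values of~$S$ preserve the null sets of~$\ell$. For such systems, Jak\v si\'c, Nersesyan, Pillet, and Shirikyan~\cite{JNPS} proved exponential mixing, the LDP for the occupation measures
\begin{equation}\label{occ}
\zzeta_k=\frac1k\sum_{n=0}^{k-1}\delta_{(u_n,u_{n+1},\dots)},
\end{equation}
and a fluctuation theorem for the entropy production. Our purpose is to obtain these results, in the same generality, by an elementary argument.

We first recall what they say for the kicked Burgers equation
\begin{equation}\label{burgers}
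\p_tu-\nu\p_x^2u+u\p_xu=h(x)+\sum_{k\ge1}\eta_k(x)\delta(t-k),\quad x\in\bbS=\R/2\pi\Z,
\end{equation}
with $\nu>0$. Let $V^s$ consist of the zero-mean functions in the Sobolev space~$H^s(\bbS)$, and let $H=V^0$. At integer times, solutions obey~\eqref{chain}, with $S$ the time-one map of the equation without kicks.

\begin{mta}
Let $s\ge0$ be an integer, let $h\in V^s$, and let $\ell$ be a centred Gaussian measure on~$H$ whose Cameron--Martin space contains~$V^{s+1}$, with continuous embedding. Then there is exactly one stationary measure~$\mu$. For every $u_0\in H$, the law of~$u_k$ tends to~$\mu$ exponentially fast in total variation, and $\{\zzeta_k\}$ obeys the LDP in the $\tau_p$-topology. The rate function is good and is the same for all~$u_0$.
\end{mta}

Let $\rho(u,v)$ be the transition density with respect to~$\ell$, and set
\begin{equation}\label{sigma}
\sigma(u,v)=\log\frac{\rho(u,v)}{\rho(v,u)},\qquad
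\bar\sigma_k=\frac1k\sum_{n=0}^{k-1}\sigma(u_n,u_{n+1}).
\end{equation}
The entropy production rate $\mathrm{Ep}(\mu)$ is the Kullback--Leibler divergence of the stationary law of $(u_0,u_1)$ from that of $(u_1,u_0)$. In the next theorem $\rho$ has a continuous version, which is the one used in~\eqref{sigma}.

\begin{mtb}
Suppose, moreover, that $h\in V^{2s+1}$ and that the covariance of~$\ell$ is diagonal in the trigonometric basis. Then $\{\bar\sigma_k\}$ obeys the LDP for every $u_0\in H$. The rate function~$I$ is good, is the same for all~$u_0$, and satisfies
\begin{equation}\label{GC}
I(-r)=I(r)+r,\quad r\in\R.
\end{equation}
In addition, $0<\mathrm{Ep}(\mu)=\E_\mu\sigma(u_0,u_1)<\infty$.
\end{mtb}

The central result of~\cite{JNPS} is an abstract form of Theorem~A, restated below as Theorem~\ref{T1}. It is proved there by estimating return times to compact sets and invoking a criterion of Wu~\cite{Wu01}. Most of the difficulty lies in that criterion, which builds on the theory of uniformly integrable operators~\cite{Wu00}. Other general approaches use lower bounds for irreducible kernels~\cite{dA90,dAN,dA22} or the spectral theory of Feynman--Kac operators~\cite{KM}.

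We follow instead the subadditive method of Ruelle and Lanford; see~\cite{Lan,BZ} and \cite[Section~4.1.2]{DZ}. For Markov chains, this method is usually applied under a Harnack-type inequality comparing the transition probabilities from different points. The inequality is global in Stroock's condition~(U), see~\cite{Str} and \cite[Section~6.3]{DZ}. It is imposed on compact sets by Daures~\cite{Dau}, who cuts and reassembles trajectories to obtain a weak level-2 LDP, in the weak topology, for possibly reducible chains in~$\R^d$. Related decoupling inequalities for shift spaces appear in~\cite{CJPS19}. These are the arguments closest to ours. However, the hypotheses of~\cite{JNPS} give no pointwise control of~$\rho$, and even for Gaussian kicks the ratio $\rho(u,\cdot)/\rho(u',\cdot)$ is unbounded unless $S(u)=S(u')$.

Our observation is that a Harnack inequality is unnecessary. It can be replaced by the following property, which is a quick consequence of Dini's theorem and dissipativity (Proposition~\ref{Prare}):
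\begin{itemize}
\item[\bf(R)] {\sl If Borel sets $A_j\subset H^{m+1}$ decrease to the empty set and $\e>0$, then the probability that $\zzeta_k(A_j)\ge\e$ decays exponentially in~$k$, at a rate that tends to infinity with~$j$.}
\end{itemize}
Conditions of this type are known to govern the \emph{upper} bound in the $\tau$-topology~\cite{dA90,dA22,Wu00}. We use~(R) for the \emph{lower} bound as well, by applying it to the set of transitions at which the density is badly behaved. It shows that, outside a negligible event, a trajectory makes a well-behaved transition near each of its two ends. The block between these transitions can then be repeated indefinitely at a fixed cost per repetition. This forces the upper and lower exponential rates to agree, uniformly in the initial law (Proposition~\ref{Pblock}), and the LDP follows by compactness.

The remaining ideas are borrowed, and we include their short proofs. The minorisation in Lemma~\ref{Lkernel} is an easy case of the classical construction of small sets~\cite[Chapter~5]{MT}. Mixing is obtained by the argument of Hairer and Mattingly~\cite{HM}. Compactification by finitely additive measures and truncation of observables are standard tools of large deviation theory. Relation~\eqref{GC} is read off from the finite-time reversal identity; see~\cite{LS,CJPS26}. For the Burgers equation we use the Hopf--Cole substitution, as Sinai~\cite{Sin} did in the forced case, and Kolmogorov's cycle criterion for reversibility. These two devices replace the Kruzhkov maximum principle, the backward uniqueness theorem, and the Laplace-type asymptotics used in~\cite{JNPS}. We do not identify the rate function with the Donsker--Varadhan entropy, which is not among the assertions of these theorems.

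Section~\ref{s1} contains the abstract statements, and Section~\ref{s2} deduces Theorems~A and~B from them. The abstract statements are proved in Sections~\ref{s3} and~\ref{s4}. Two standard arguments are written out in the Appendix.

\subsection*{Notation}
We write $\PP(X)$ for the set of Borel probability measures on a Polish space~$X$, $\langle f,\lambda\rangle$ for the integral of~$f$ against~$\lambda$, and $\|\lambda-\lambda'\|_{\rm var}=\sup_\Gamma|\lambda(\Gamma)-\lambda'(\Gamma)|$.

\smallskip\noindent
$\HHH=H^{\Z_+}$ is the path space. Functions on~$H^{m+1}$ and subsets of~$H^{m+1}$ are lifted to~$\HHH$ through the first $m+1$ coordinates, so that
$$
\langle f,\zzeta_k\rangle=\frac1k\sum_{n=0}^{k-1}f(u_n,\dots,u_{n+m}).
$$

\noindent
$\LL$ is the space of bounded Borel functions on~$\HHH$ that depend on finitely many coordinates. The \emph{$\tau_p$-topology} on $\PP(\HHH)$ is generated by the maps $\nnu\mapsto\langle f,\nnu\rangle$, $f\in\LL$.

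\smallskip\noindent
$\IP_u$ and $\IP_\lambda$ refer to the chain~\eqref{chain} with initial point~$u$ or initial law~$\lambda$. Its transition function is $P_k(u,\cdot)$, and $\PPPP_k$, $\PPPP_k^*$ are the associated operators on functions and on measures. Finally, $\ell_a$ is the law of $a+\eta_1$.

\section{Main results}
\label{s1}

\subsection{The model}
The following hypotheses on~\eqref{chain} are in force throughout.

\medskip
{\bf(A) Compactness.} {\sl For some separable Banach space~$U$ compactly embedded in~$H$, the map $S:H\to U$ is continuous and bounded on balls.}

\smallskip
{\bf(B) Dissipativity.} {\sl There are $q\in(0,1)$, $C\ge1$, and a continuous function $\varPhi:H\to\R_+$, bounded on balls and tending to infinity with~$\|u\|$, such that}
\begin{equation}\label{diss}
\varPhi(S(u)+v)\le q\,\varPhi(u)+C(\varPhi(v)+1),\quad u,v\in H.
\end{equation}

{\bf(C) Roughness.} {\sl We have $\langle e^{\delta\varPhi},\ell\rangle<\infty$ for some $\delta>0$. Also, $\ell_a\ll\ell$ for every $a\in U$, and $a\mapsto\ell_a$ is continuous on~$U$ in total variation.}

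\medskip
These are the hypotheses of~\cite{JNPS}, except that we do not require $\ell$ to have full support.

\subsection{Exponential mixing and large deviations}
Given a non-empty set $\Lambda\subset\PP(H)$ and a sequence of events~$E_k$, put
$$
\uR(E_k)=\limsup_{k\to\infty}\frac1k\log\sup_{\lambda\in\Lambda}\IP_\lambda(E_k),\qquad
\lR(E_k)=\liminf_{k\to\infty}\frac1k\log\inf_{\lambda\in\Lambda}\IP_\lambda(E_k).
$$
Since a sum of two non-negative terms is at most twice the larger one,
\begin{equation}\label{union}
\uR(E_k\cup E_k')\le\uR(E_k)\vee\uR(E_k'),\qquad
\lR(E_k\cup E_k')\le\lR(E_k)\vee\uR(E_k').
\end{equation}

\begin{definition}
Random elements $y_k$ of a topological space~$Y$ obey the \emph{LDP uniformly on~$\Lambda$}, with a lower semicontinuous rate function $I:Y\to[0,+\infty]$, if
\begin{equation}\label{LDP}
\uR\{y_k\in F\}\le-\inf_FI,\qquad \lR\{y_k\in G\}\ge-\inf_GI
\end{equation}
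for all closed~$F$ and all open~$G$. The function~$I$ is \emph{good} if the sets $\{I\le L\}$, $L<\infty$, are compact.
\end{definition}

In the $\tau_p$-topology the events in~\eqref{LDP} may fail to be measurable. We then adopt the strongest reading, with outer probability in~$\uR$ and inner probability in~$\lR$.

\begin{theorem}\label{T1}
Under {\rm(A)--(C)}, the chain~\eqref{chain} has exactly one stationary measure~$\mu$, and for some $C_1,\gamma>0$,
\begin{equation}\label{mix}
\|\PPPP_k^*\lambda-\mu\|_{\rm var}\le C_1e^{-\gamma k}\bigl(1+\langle\varPhi,\lambda\rangle\bigr),\quad\lambda\in\PP(H),\ k\ge0.
\end{equation}
Furthermore, there is a good rate function~$\III$ on $(\PP(\HHH),\tau_p)$ with which $\{\zzeta_k\}$ obeys the LDP uniformly on every set~$\Lambda$ such that
\begin{equation}\label{Lambda}
\sup_{\lambda\in\Lambda}\langle e^{c\varPhi},\lambda\rangle<\infty\quad\mbox{for some $c>0$}.
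\end{equation}
\end{theorem}

As in~\cite{JNPS}, a lower semicontinuous function $\pppp:H\to[0,+\infty]$ is called \emph{uniformly stabilisable} when
\begin{equation}\label{stab}
\E_u\exp\bigl(\pppp(u_1)+\dots+\pppp(u_k)\bigr)\le Q(\|u\|)e^{\gamma k},\quad u\in H,\ k\ge1,
\end{equation}
for some $\gamma>0$ and some increasing continuous $Q:\R_+\to\R_+$.

\begin{theorem}\label{T2}
Assume {\rm(A)--(C)}. Let $\pppp$ be uniformly stabilisable, and let a Borel function $f:H^{m+1}\to\R$ be bounded on balls and such that
\begin{equation}\label{growth}
f(v_0,\dots,v_m)=o\bigl(\pppp(v_0)+\dots+\pppp(v_m)\bigr)\quad\mbox{as $\|v_0\|+\dots+\|v_m\|\to\infty$}.
\end{equation}
Then there is a good rate function~$I_f$ on~$\R$ with which $\langle f,\zzeta_k\rangle$ obeys the LDP under~$\IP_\lambda$ whenever
\begin{equation}\label{init}
\int_H\bigl(e^{c\varPhi(u)}+e^{\pppp(u)}Q(\|u\|)\bigr)\lambda(\dd u)<\infty\quad\mbox{for some $c>0$}.
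\end{equation}
\end{theorem}

\subsection{Gallavotti--Cohen fluctuation relation}
The last statement needs one more hypothesis.

\medskip
{\bf(D) Entropy production.} {\sl For some Borel version of the density~$\rho$, the function~$\sigma$ in~\eqref{sigma} is defined everywhere, is bounded on balls, and satisfies~\eqref{growth} with $m=1$ and a uniformly stabilisable~$\pppp$.}

\begin{theorem}\label{T3}
Under {\rm(A)--(D)}, there is a good rate function~$I$ with which $\{\bar\sigma_k\}$ obeys the LDP under~$\IP_\lambda$ for every~$\lambda$ satisfying~\eqref{init}. If $\ell$ itself satisfies~\eqref{init}, then \eqref{GC} holds.
\end{theorem}

\section{Application to the Burgers equation}
\label{s2}
Since our hypotheses are no stronger than those of~\cite{JNPS}, the applications made there to the Navier--Stokes, Ginzburg--Landau, and reaction--diffusion equations carry over, and we do not repeat them. Here we prove Theorems~A and~B. All that we need from the PDE is the following lemma, whose proof closes the section.

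\begin{lemma}\label{Lburgers}
If $h\in V^s$ for an integer $s\ge0$, then $S:H\to V^{s+2}$ is continuous and injective, and its image is bounded.
\end{lemma}

We also use three classical facts about a centred Gaussian measure~$\ell$ with covariance~$\Sigma$ and Cameron--Martin space $(H_\ell,|\cdot|_\ell)$; see~\cite[Chapters~2 and~3]{Bog}.
\begin{itemize}
\item (Fernique) The function $e^{\e\|v\|^2}$ is $\ell$-integrable for small $\e>0$.
\item (Cameron--Martin) If $a\in H_\ell$, then $\ell_a=\exp(\hat a-\frac12|a|_\ell^2)\,\ell$, where $\hat a$ is centred Gaussian under~$\ell$ with variance~$|a|_\ell^2$. If $a=\Sigma z$ with $z\in H$, then $\hat a(v)=(z,v)$ and $|a|_\ell^2=(z,a)$.
\item The support of~$\ell$ is the closure of~$H_\ell$ in~$H$.
\end{itemize}

\begin{proof}[Proof of Theorem~A]
Lemma~\ref{Lburgers} gives (A) with $U=V^{s+1}$ and (B) with $\varPhi(u)=\|u\|$. The first two facts above give~(C), because, by the Cauchy--Schwarz inequality,
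$$
\|\ell_a-\ell_{a'}\|_{\rm var}=\|\ell_{a-a'}-\ell\|_{\rm var}\le\bigl(e^{|a-a'|_\ell^2}-1\bigr)^{1/2}.
$$
Now apply Theorem~\ref{T1} with $\Lambda=\{\delta_{u_0}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
{\it Step~1: LDP and symmetry}. Let $\Sigma e_j=b_j^2e_j$, where $\{e_j\}$ is the trigonometric basis. Then $b_j^{-1}=|e_j|_\ell\le C_1\|e_j\|_{V^{s+1}}$, so $\Sigma^{-1}$ is bounded from~$V^{2s+2}$ to~$H$. By Lemma~\ref{Lburgers} with $2s$ in place of~$s$, the map $T=\Sigma^{-1}S:H\to H$ is continuous and has bounded image. The Cameron--Martin formula yields
\begin{equation}\label{logrho}
\log\rho(u,v)=(T(u),v)-\tfrac12(T(u),S(u)),\qquad|\log\rho(u,v)|\le C_2(1+\|v\|).
\end{equation}
In particular, $\sigma$ grows at most linearly. Since $\|u_n\|^2\le C_3+2\|\eta_n\|^2$, Fernique's theorem shows that $\pppp(u)=\e\|u\|^2$ satisfies~\eqref{stab} with $Q(r)=1+r$ when $\e$ is small, and that \eqref{init} holds for~$\ell$. It also holds for Dirac masses, so Theorem~\ref{T3} gives the LDP and~\eqref{GC}.

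\smallskip
{\it Step~2: Positivity}. The density $\rho(v)=\int\rho(z,v)\mu(\dd z)$ of~$\mu$ inherits the bound in~\eqref{logrho}, and $\mu$ has a finite first moment because $S$ is bounded. Hence, with $\pi(u,v)=\rho(u)\rho(u,v)$, all terms of
$$
\log\frac{\pi(u_0,u_1)}{\pi(u_1,u_0)}=\sigma(u_0,u_1)+\log\rho(u_0)-\log\rho(u_1)
$$
are $\IP_\mu$-integrable. Taking expectations gives $0\le\mathrm{Ep}(\mu)=\E_\mu\sigma(u_0,u_1)<\infty$.

Suppose that $\mathrm{Ep}(\mu)=0$. Then $\pi$ is symmetric $\ell\otimes\ell$-almost everywhere, that is, $\sigma(u,v)=\log\rho(v)-\log\rho(u)$. Therefore
$$
\sigma(u,v)+\sigma(v,w)+\sigma(w,u)=0
$$
almost everywhere, and in fact everywhere, since $\sigma$ is continuous and $\ell$ has full support. For $w=0$, this identity and~\eqref{logrho} give
$$
(T(u)-T(0),v)=(T(v)-T(0),u),\quad u,v\in H.
$$
The left-hand side is linear in~$v$ and the right-hand side is bounded in~$v$, so both vanish. Thus $T$, and with it~$S$, is constant, whereas $S$ is injective.
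\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lburgers}]
Given $u_0\in H$, define the periodic functions
$$
w(x)=-\frac1{2\nu}\int_0^xh\,\dd y,\qquad\varphi_0(x)=Z^{-1}\exp\Bigl(-\frac1{2\nu}\int_0^xu_0\,\dd y\Bigr),
$$
where $Z$ is chosen so that $\int_\bbS\varphi_0\,\dd x=1$. Then $w\in H^{s+1}$ and $\varphi_0\in H^1$. The operator $\cA=\nu\p_x^2+w$ is self-adjoint and bounded above in~$L^2(\bbS)$, with domain~$H^2$ and form domain~$H^1$. Hence $\varphi(t)=e^{t\cA}\varphi_0$ belongs to $C([0,1],H^1)\cap L^2([0,1],H^2)$. By the comparison principle,
\begin{equation}\label{compare}
e^{-t\|w\|_\infty}e^{\nu t\p_x^2}\varphi_0\le\varphi(t)\le e^{t\|w\|_\infty}e^{\nu t\p_x^2}\varphi_0.
\end{equation}
The identity $\nu\p_x^2\psi=\cA\psi-w\psi$ shows by induction that the domain of~$\cA^n$ embeds in $H^{\min(2n,s+3)}$. By the spectral theorem, $e^{t\cA}:L^2\to H^{s+3}$ is therefore bounded for $t>0$.

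The function $\chi=-2\nu\log\varphi$ satisfies $\p_t\chi-\nu\p_x^2\chi+\frac12(\p_x\chi)^2=-2\nu w$. Thus $\p_x\chi$ solves the Burgers equation without kicks, starts from~$u_0$, and lies in the usual uniqueness class $C([0,1],H)\cap L^2([0,1],V^1)$. Consequently,
$$
S(u_0)=-2\nu\,\p_x\varphi(1)/\varphi(1).
$$
At any positive time, the heat kernel on~$\bbS$ lies between two positive constants. So \eqref{compare} gives $\varphi(\frac12)\le C_1$ and $\varphi(1)\ge C_1^{-1}$, with $C_1$ independent of~$u_0$. It follows that $\varphi(1)=e^{\cA/2}\varphi(\frac12)$ is bounded in~$H^{s+3}$, and $S(u_0)$ in~$V^{s+2}$, uniformly in~$u_0$. Continuity of~$S$ follows from that of $u_0\mapsto\varphi_0\in L^2$. Finally, $S(u_0)$ determines $\varphi(1)$ up to a constant factor. As $e^{\cA}$ is injective, it determines~$\varphi_0$, and hence~$u_0$.
\end{proof}

\section{Exponential mixing and LDP}
\label{s3}

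\subsection{Proof of Theorem~\ref{T1}}
Fix a non-empty set~$\Lambda$ satisfying~\eqref{Lambda}.

\subsubsection*{The two-step kernel}

\begin{lemma}\label{Lkernel}
\begin{itemize}
\item[\rm(a)] There is a Borel function $\rho:H^2\to(0,\infty)$ such that $P_1(u,\dd v)=\rho(u,v)\ell(\dd v)$ for all $u\in H$.
\item[\rm(b)] There are Borel sets $K_j\uparrow H$ such that
\begin{equation}\label{minor}
P_2(u,\cdot)\ge(3j^2)^{-1}\ell(\,\cdot\cap K_j)\quad\mbox{for $u\in K_j$}.
\end{equation}
\item[\rm(c)] If bounded Borel functions $g_j$ on~$H$ decrease pointwise to zero, then $\PPPP_2g_j\to0$ uniformly on balls.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $a\in U$ we have $\ell_a\ll\ell$ and $\ell_{-a}\ll\ell$. Translating the second relation by~$a$ gives $\ell\ll\ell_a$. So $P_1(u,\cdot)=\ell_{S(u)}$ is equivalent to~$\ell$. Take a jointly Borel density (martingale convergence along a generating sequence of finite partitions provides one), and replace the values $0$ and~$\infty$ by~$1$.

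(b) Let $K_j$ be the set of those~$u$ for which
$$
\ell\{w:\rho(u,w)\ge1/j\mbox{ and }\rho(w,u)\ge1/j\}\ge2/3.
$$
These sets increase to~$H$ because $\rho>0$. Two sets of measure at least~$2/3$ overlap in measure at least~$1/3$, so $\int\rho(u,w)\rho(w,v)\ell(\dd w)\ge(3j^2)^{-1}$ for $u,v\in K_j$.

(c) By (A) and~(C), the bounded functions $\PPPP_1g_j$ are continuous, and they decrease to zero. By dominated convergence, the same is true of the functions $G_j(a)=\int(\PPPP_1g_j)(a+v)\ell(\dd v)$ on~$H$. By Dini's theorem, $G_j\to0$ uniformly on compact subsets of~$H$. Now $\PPPP_2g_j=G_j\circ S$, and $S$ maps balls into such subsets.
\end{proof}

Parts (b) and~(c) give a minorisation of~$P_4$ on each ball. The assertions of Theorem~\ref{T1} about~$\mu$ then follow by the usual Harris argument, which is given in Section~\ref{sHarris}. We turn to the LDP.

\subsubsection*{Visits to vanishing sets}

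\begin{proposition}\label{Prare}
If Borel sets $A_j\subset H^{m+1}$ decrease to~$\varnothing$, then for every $\e>0$,
$$
\uR\{\zzeta_k(A_j)\ge\e\}\to-\infty\quad\mbox{as $j\to\infty$}.
$$
\end{proposition}

\begin{proof}
Put $r=m+2$ and $W=e^{\alpha\varPhi}$, where $\alpha=\min(c,\frac{\delta}{2C})$. For $1\le n\le r$, inequality~\eqref{diss} gives $\varPhi(u_n)\le q\,\varPhi(u_0)+C\sum_{i=1}^r(\varPhi(\eta_i)+1)$. Hence there is $M\ge1$ such that
\begin{equation}\label{W}
\E_uW(u_n)^2\le M^2W(u)^{2q},\quad u\in H,\ 1\le n\le r.
\end{equation}
Fix $t>0$, and let $\chi_n=\one_{A_j}(u_{n+2},\dots,u_{n+r})$. We claim that, for all large~$j$,
$$
e^{2t}\,\E_u\chi_0\le W(u)^{2-2q},\quad u\in H.
$$
Outside a suitable ball this holds for every~$j$, since $W\to\infty$. Inside the ball it follows from $W\ge1$ and Lemma~\ref{Lkernel}(c), because $\E_u\chi_0=\PPPP_2g_j(u)$ with $g_j(v)=\IP_v\{(u_0,\dots,u_m)\in A_j\}\downarrow0$.

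For such~$j$ we have $\E_ue^{2t\chi_0}\le2W(u)^{2-2q}$. By \eqref{W} and the Cauchy--Schwarz inequality,
$$
\E_u\bigl(e^{t\chi_0}W(u_r)\bigr)\le2M\,W(u).
$$
Iterating this with the Markov property, we find, for $0\le b<r$,
$$
\E_\lambda\exp\Bigl(t\sum_{i=0}^{k-1}\chi_{b+ir}\Bigr)\le(2M)^k\,\E_\lambda W(u_b)\le(2M)^kM\langle W,\lambda\rangle.
$$
If $\zzeta_k(A_j)\ge\e$, then one of these $r$ sums is at least $(\e k-2)/r$. Chebyshev's inequality and~\eqref{Lambda} now give $\uR\{\zzeta_k(A_j)\ge\e\}\le\log(2M)-t\e/r$ for all large~$j$. Since $t$ is arbitrary and $M$ does not depend on it, the proposition follows.
\end{proof}

\subsubsection*{Repetition of a block}

\begin{proposition}\label{Pblock}
Let $f:H^{m+1}\to\R^d$ be a bounded Borel function, and let $\xi_k=\langle f,\zzeta_k\rangle$. Then, for all $x\in\R^d$ and $\e>0$,
\begin{equation}\label{block}
\uR\{|\xi_k-x|<\e\}\le\lR\{|\xi_k-x|<2\e\}.
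\end{equation}
\end{proposition}

\begin{proof}
After subtracting~$x$, rescaling, and adding a dummy variable, we may assume that $x=0$, $|f|\le1$, and $m\ge1$. Let $L>0$ be such that the left-hand side of~\eqref{block} exceeds~$-L$. It suffices to show that the right-hand side is at least~$-L$. Take $\theta\in(0,\frac12)$ so small that
\begin{equation}\label{theta}
\frac{\e+2\theta}{1-\theta}<2\e.
\end{equation}

{\it Step~1: Good times}. The sets $A_j=\{(u,v):\rho(u,v)>j\mbox{ or }v\notin K_j\}$ decrease to~$\varnothing$. By Proposition~\ref{Prare}, we can fix~$j$ with $\uR\{\zzeta_k(A_j)\ge\theta\}<-L$. Then there are arbitrarily large integers~$k$ such that
\begin{equation}\label{choice}
\sup_{\lambda\in\Lambda}\IP_\lambda\{\zzeta_k(A_j)\ge\theta\}\le\tfrac12e^{-Lk},\qquad
\IP_{\lambda_0}\{|\xi_k|<\e\}\ge e^{-Lk}
\end{equation}
for some $\lambda_0=\lambda_0(k)\in\Lambda$. Fix one of them with $\theta k\ge2m+1$.

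Call a time $n\ge1$ \emph{good} if $\rho(u_{n-1},u_n)\le j$ and $u_n\in K_j$. Exactly $k\zzeta_k(A_j)$ times in $[1,k]$ are not good. So, with $\IP_{\lambda_0}$-probability at least $\frac12e^{-Lk}$, we have $|\xi_k|<\e$ and more than $(1-\theta)k$ times in $[1,k]$ are good. There are at most $k^2$ possibilities for the first and last of them. Hence there are non-random integers $1\le a\le b\le k$, with $N:=b-a+1\ge(1-\theta)k$, such that
\begin{equation}\label{ab}
\IP_{\lambda_0}\{a\mbox{ and }b\mbox{ are good},\ |\xi_k|<\e\}\ge\frac{e^{-Lk}}{2k^2}.
\end{equation}

{\it Step~2: The block}. Let $D$ be the set of those $(v_1,\dots,v_N)\in H^N$ for which
$$
v_1,v_N\in K_j,\qquad\Bigl|\sum_{n=1}^{N-m}f(v_n,\dots,v_{n+m})\Bigr|\le(\e+\theta)k+m.
$$
On the event in~\eqref{ab} we have $(u_a,\dots,u_b)\in D$, because the corresponding sum is obtained from~$k\xi_k$ by deleting $k-N+m\le\theta k+m$ terms. Put $\psi(v)=\IP_v\{(u_0,\dots,u_{N-1})\in D\}$. By the Markov property, the probability in~\eqref{ab} is at most
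$$
\E_{\lambda_0}\int_H\one_{\{\rho(u_{a-1},v)\le j\}}\,\psi(v)\rho(u_{a-1},v)\,\ell(\dd v)\le j\langle\psi,\ell\rangle.
$$
Since $\psi$ vanishes outside~$K_j$, inequality~\eqref{minor} gives, for every $u\in K_j$,
\begin{equation}\label{p}
\IP_u\{(u_2,\dots,u_{N+1})\in D\}=\PPPP_2\psi(u)\ge\frac{\langle\psi,\ell\rangle}{3j^2}\ge\frac{e^{-Lk}}{6j^3k^2}=:p.
\end{equation}

{\it Step~3: Repetition}. Let $\lambda\in\Lambda$. By the first inequality in~\eqref{choice}, a good time in $[1,k]$ exists with $\IP_\lambda$-probability at least~$\frac12$. So $\IP_\lambda\{u_i\in K_j\}\ge\frac1{2k}$ for some $i=i(\lambda)\in[1,k]$.

Given $n\ge1$, let $l=\lceil n/(N+1)\rceil$, and split the times $i+1,\dots,i+l(N+1)$ into $l$ consecutive groups of length $N+1$. Let $E$ be the event that $u_i\in K_j$ and that, in each group, the last $N$ states form an element of~$D$. Elements of~$D$ end in~$K_j$, so \eqref{p} applies to each group in turn, and
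$$
\IP_\lambda(E)\ge p^l/(2k).
$$
On~$E$, the sum of $f(u_t,\dots,u_{t+m})$ over the times~$t$ of one group has norm at most $(\e+\theta)k+m+(m+1)\le(\e+2\theta)k$. The union of the groups differs from $\{0,\dots,n-1\}$ by at most $3k+2$ elements. Therefore
$$
n|\xi_n|\le l(\e+2\theta)k+3k+2\quad\mbox{on $E$}.
$$
As $n\to\infty$, we have $l/n\to\frac1{N+1}\le\frac1{(1-\theta)k}$. In view of~\eqref{theta}, it follows that $E\subset\{|\xi_n|<2\e\}$ for all~$n$ beyond a threshold independent of~$\lambda$. Thus the right-hand side of~\eqref{block} is at least
$$
\frac{\log p}{N+1}\ge-\frac{Lk+\log(6j^3k^2)}{(1-\theta)k}.
$$
It remains to let $k\to\infty$, with $j$ fixed, and then $\theta\to0$.
\end{proof}

\subsubsection*{Derivation of the LDP}
Let $\MM$ be the set of linear functionals~$\nnu$ on~$\LL$ such that $\inf f\le\langle f,\nnu\rangle\le\sup f$ for all $f\in\LL$, with the topology of pointwise convergence. It is compact by Tikhonov's theorem, and it contains $(\PP(\HHH),\tau_p)$ as a subspace. The sets
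$$
\{\nnu'\in\MM:|\langle f,\nnu'\rangle-\langle f,\nnu\rangle|<\e\},\quad f\in\LL^d,\ d\ge1,\ \e>0,
$$
form a base of neighbourhoods of~$\nnu$. By Proposition~\ref{Pblock}, the upper and lower rates have the same infimum over this base. The covering argument of Lemma~\ref{LRL} then gives the LDP for~$\{\zzeta_k\}$ in~$\MM$, uniformly on~$\Lambda$. Its rate function~$\III$ is good because $\MM$ is compact.

We claim that $\III=+\infty$ outside~$\PP(\HHH)$. Let $\III(\nnu)<\infty$, and let $A_j\downarrow\varnothing$ in~$H^{m+1}$. If $\langle\one_{A_j},\nnu\rangle>\e>0$ for all~$j$, then the lower bound of the LDP gives $\lR\{\zzeta_k(A_j)>\e\}\ge-\III(\nnu)$ for all~$j$, contrary to Proposition~\ref{Prare}. So $\nnu$ is countably additive on each~$H^{m+1}$. By Kolmogorov's extension theorem, it agrees with a probability measure on the indicator functions in~$\LL$, and hence on all of~$\LL$ by uniform approximation. This proves the claim.

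The level sets of~$\III$ are thus compact subsets of~$\PP(\HHH)$. Every open or closed subset of~$\PP(\HHH)$ is the trace of a set of the same kind in~$\MM$, on which $\III$ has the same infimum. So \eqref{LDP} holds in $(\PP(\HHH),\tau_p)$. Finally, the union of two sets satisfying~\eqref{Lambda} satisfies~\eqref{Lambda}, and the last assertion of Lemma~\ref{LRL} shows that $\III$ does not depend on~$\Lambda$. \qed

\subsection{Proof of Theorem~\ref{T2}}
Let $\Lambda$ be a non-empty finite set of measures satisfying~\eqref{init}, so that \eqref{Lambda} holds. Given $\theta>0$, let $g$ equal~$f$ on a ball and vanish outside it. Then $g$ is bounded, and by~\eqref{growth} the ball can be chosen so that $|f-g|\le\frac\theta{m+1}\sum_{i=0}^m\pppp(v_i)$. The averages $\xi_k=\langle f,\zzeta_k\rangle$ and $\xi_k'=\langle g,\zzeta_k\rangle$ then satisfy $k|\xi_k-\xi_k'|\le\theta\sum_{n=0}^{k+m}\pppp(u_n)$. By \eqref{stab}, \eqref{init}, and Chebyshev's inequality,
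\begin{equation}\label{approx}
\uR\{|\xi_k-\xi_k'|\ge\e\}\le-L,\quad\mbox{where }L=\e/\theta-\gamma.
\end{equation}
Combining this with \eqref{union} and Proposition~\ref{Pblock}, we get
\begin{align*}
\uR\{|\xi_k-x|<\e\}&\le\uR\{|\xi_k'-x|<2\e\}\vee(-L)\\
&\le\lR\{|\xi_k'-x|<4\e\}\vee(-L)\le\lR\{|\xi_k-x|<5\e\}\vee(-L).
\end{align*}
Letting $\theta\to0$ removes the term~$-L$. So Lemma~\ref{LRL} applies to~$\{\xi_k\}$, and it yields a function~$I_f$ which, as before, does not depend on~$\Lambda$.

By~\eqref{approx} with $\e=1$, we have $\uR\{|\xi_k|>\sup|g|+1\}\le-L$, where $L$ can be made arbitrarily large. This extends the upper bound from compact sets to closed sets. Together with the lower bound, it also shows that $I_f\ge L$ outside a compact interval, so $I_f$ is good. \qed

\section{Gallavotti--Cohen fluctuation theorem}
\label{s4}
We now prove Theorem~\ref{T3}. Its first assertion is Theorem~\ref{T2} with $f=\sigma$.

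Under~$\IP_\ell$, the vector $(u_0,\dots,u_k)$ has density $\prod_{n=0}^{k-1}\rho(u_n,u_{n+1})$ with respect to~$\ell^{\otimes(k+1)}$. Reversing the order of the coordinates preserves $\ell^{\otimes(k+1)}$, changes the sign of~$\bar\sigma_k$, and multiplies the density by~$e^{-k\bar\sigma_k}$. Hence
$$
\IP_\ell\{|\bar\sigma_k+r|<\e\}=\E_\ell\bigl(e^{-k\bar\sigma_k}\one_{\{|\bar\sigma_k-r|<\e\}}\bigr),
$$
and the right-hand side lies between the two numbers $e^{-k(r\pm\e)}\IP_\ell\{|\bar\sigma_k-r|<\e\}$. If $\ell$ satisfies~\eqref{init}, we may take $\Lambda=\{\ell\}$ in the construction of~$I$, so that $I(r)=-\lim_{\e\to0}\uR\{|\bar\sigma_k-r|<\e\}$. Thus $-I(-r)=-r-I(r)$, which is~\eqref{GC}. \qed

\section{Appendix}
\label{s5}

\subsection{From local rates to the LDP}
The following is the Ruelle--Lanford lemma (cf.~\cite[Theorem~4.1.11]{DZ}), in the uniform form used above.

\begin{lemma}\label{LRL}
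Let $y_k$ be random elements of a topological space~$Y$. Suppose that each $y\in Y$ has a base~$\GG_y$ of open neighbourhoods~$G$ such that the events $\{y_k\in G\}$ are measurable and
\begin{equation}\label{RL}
\inf_{G\in\GG_y}\uR\{y_k\in G\}=\inf_{G\in\GG_y}\lR\{y_k\in G\}=:-I(y).
\end{equation}
Then $I$ is lower semicontinuous, and \eqref{LDP} holds for all open~$G$ and all compact~$F$. Moreover, \eqref{RL} remains true, with the same~$I$, when $\Lambda$ is replaced by a non-empty subset.
\end{lemma}

\begin{proof}
An open set contains a basic neighbourhood of each of its points, which gives the lower bound. If $I(y)>L$, then $\uR\{y_k\in G_y\}<-L$ for some $G_y\in\GG_y$. It follows that $I>L$ on~$G_y$, so $I$ is lower semicontinuous. If $F$ is compact and $L<\inf_FI$, then finitely many such sets~$G_y$ cover~$F$, and \eqref{union} gives $\uR\{y_k\in F\}\le-L$. Finally, shrinking~$\Lambda$ can only decrease~$\uR$ and increase~$\lR$, while $\lR\le\uR$ always holds.
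\end{proof}

\subsection{The Harris argument}
\label{sHarris}
We prove the first half of Theorem~\ref{T1} by the method of~\cite{HM}. By (B) and~(C), there is $M_0>0$ such that $\PPPP_k\varPhi\le q\,\varPhi+M_0$ for all $k\ge1$. Fix $R>2M_0/(1-q)$. The set $\{\varPhi\le R\}$ is bounded, so Lemma~\ref{Lkernel}(c), applied to $g_j=1-\one_{K_j}$, provides~$j$ such that $\ell(K_j)>0$ and $P_2(u,K_j)\ge\frac12$ on this set. By~\eqref{minor},
$$
P_4(u,\cdot)\ge(6j^2)^{-1}\ell(\,\cdot\cap K_j)\quad\mbox{whenever $\varPhi(u)\le R$}.
$$
Let $\beta>0$ be the mass of the measure on the right. Fix $\kappa>M_0/\beta$, and set $\|\omega\|_*=\int(\kappa+\varPhi)\,\dd|\omega|$ for a signed measure~$\omega$. With $y=\varPhi(u)+\varPhi(v)$, we have
$$
\|P_4(u,\cdot)-P_4(v,\cdot)\|_*\le2\kappa+qy+2M_0-2\kappa\beta\,\one_{\{y\le R\}}\le\vartheta(2\kappa+y),
$$
where
$$
\vartheta=\max\Bigl\{q,\ 1-\beta+\frac{M_0}\kappa,\ \frac{2\kappa+qR+2M_0}{2\kappa+R}\Bigr\}<1.
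$$
Let $\lambda\ne\lambda'$ be probability measures integrating~$\varPhi$, and let $\omega^+-\omega^-$ be the Jordan decomposition of $\lambda-\lambda'$. Integrating the above inequality against $\omega^+(\dd u)\,\omega^-(\dd v)/\omega^+(H)$, we obtain
$$
\|\PPPP_4^*\lambda-\PPPP_4^*\lambda'\|_*\le\vartheta\|\lambda-\lambda'\|_*.
$$
The probability measures integrating~$\varPhi$ form a complete metric space for~$\|\cdot\|_*$, so $\PPPP_4^*$ has a unique fixed point~$\mu$ among them. Since $\PPPP_1^*\mu$ is also such a fixed point, $\mu$ is stationary. As $\PPPP_1^*$ does not increase the total variation distance,
$$
\|\PPPP_k^*\lambda-\mu\|_{\rm var}\le\kappa^{-1}\vartheta^{\lfloor k/4\rfloor}\bigl(2\kappa+\langle\varPhi,\mu\rangle+\langle\varPhi,\lambda\rangle\bigr),
$$
which gives~\eqref{mix}. In particular, $P_k(u,\cdot)\to\mu$ for every~$u$, so there is no other stationary measure in~$\PP(H)$. \qed

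\end{document}
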